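\documentclass[pra,aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}{Definition}
\renewcommand{\v}[1]{\ensuremath{\boldsymbol #1}}

\begin{document}
\title{Thermal Processes on Few Levels: Achievable States and Length of Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every vertex of the set of states achievable by Thermal Processes (TP) on a $d$-level system is known to be reached by a single biplanar extremal TP. This result is extended to processes that address at most $n$ levels at a time, for every $2\le n\le d$: all vertices are reached by sequences of biplanar extremal TPs, whose worst-case length is bounded from both sides. For each fixed $n$, the required length grows at least exponentially with $d$, even if mixing of sequences is allowed. For $n=2$ (elementary thermal operations) it exceeds $\varphi^{\lfloor d/2\rfloor}$, with $\varphi$ the golden ratio, so no polynomial bound exists. The known factorial upper bounds are lowered by an exponential factor.
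\end{abstract}

\maketitle

\section{Introduction}

The Resource Theory of Thermal Operations \cite{Janzing00,Horodecki13} asks what can be done to a small system by energy-conserving interactions with a heat bath. On states diagonal in the energy basis, these operations act as stochastic matrices preserving the Gibbs state, called Thermal Processes (TP). The states achievable from a given one form a polytope. Mazurek \cite{Mazurek19} described this polytope through thermomajorization curves, and showed that each of its vertices is reached by one process from a special class, the biplanar extremal TPs. Related descriptions are given in \cite{Lostaglio18,Alhambra19,vomEnde24,Meroi26}.

A biplanar process may, however, involve all $d$ levels at once. An experimenter who can address only $n$ levels at a time has to rely on sequences of smaller processes, denoted by TP(n), and on mixtures of such sequences. For $n<d$ this gives in general a smaller set of states \cite{Lostaglio18,Mazurek18}; the exceptions for $n=2$ are classified in \cite{Hack23}. The conclusions of \cite{Mazurek19} pose the problem of describing this set and of finding how long the sequences of two-level processes have to be. We write $L_n(d)$ for the smallest length that is sufficient for all Hamiltonians, temperatures and initial states.

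Lostaglio, Alhambra and Perry \cite{Lostaglio18} proved $L_2(d)\le d!$, by a method that extends to other sets of operations containing two-level partial thermalizations. Son and Ng \cite{Son24} lowered this bound by a factor of order $d$, and solved the problem for qutrits and for a special class of initial states. On the other hand, at infinite temperature $d-1$ steps are enough, as every permutation is a product of at most $d-1$ transpositions. To our knowledge, no superpolynomial lower bound has been given for any $n$. Are sequences of polynomial length always sufficient?

In this paper we show that they are not. We first extend the description of vertices from $n=d$ to every $n$, together with an upper bound on $L_n(d)$ which gives a single step for $n=d$ (Theorem \ref{thm:vertices}). Our main result (Theorem \ref{thm:main}) is that
\begin{equation}\label{eq:main}
L_n(d)>\varphi^{\left\lfloor\frac{d+n-2}{2n-2}\right\rfloor},\qquad \varphi=\frac{1+\sqrt5}{2},
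\end{equation}
whenever $d\ge 3n-2$. For two-level processes and $d\ge4$, the two theorems give
\begin{equation}\label{eq:two}
\varphi^{\lfloor d/2\rfloor}<L_2(d)<\frac{(\lfloor d/2\rfloor+1)\,d!}{2^{\lfloor d/2\rfloor}}.
\end{equation}

To obtain the lower bound we show that, at high temperature, optimization over sequences of TPs turns into the problem of rearranging the levels on a line at the lowest cost. We then construct an instance in which every cheapest rearrangement is exponentially long. Sorting with other weighted costs was studied in \cite{Kumar10,Farnoud12}, and the general idea of forcing a long path by nested scales is familiar from the Klee--Minty cube \cite{KleeMinty72}.

We begin by fixing the notation and collecting the known facts that the proofs use.

\section{Preliminaria}

\subsection{Thermal Processes}

Consider levels $i=1,\dots,d$ with energies $E_i$, and put $g_i=e^{-\beta E_i}$, where $\beta<\infty$ is the inverse temperature. A diagonal state is represented by its vector of occupations $\v p$. An \emph{order} is a list $\sigma=(\sigma(1),\dots,\sigma(d))$ of all levels. It is a \emph{$\beta$-order} of $\v p$ if the slopes $p_i/g_i$ are non-increasing along it. Joining the segments $(g_i,p_i)$ in a $\beta$-order gives the thermomajorization curve of $\v p$. A state is \emph{tightly thermomajorized} by $\v p$ if all elbows of its curve lie on the curve of $\v p$.

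\begin{defn}[Processes on $n$ levels]
A Thermal Process is a matrix $T$ with non-negative entries, columns summing to $1$, and $T\v g=\v g$. It belongs to $TP(n)$ if it is the direct sum of a block on at most $n$ levels and the identity on the others.
\end{defn}

\begin{defn}[Achievable states]
The set $\v p^{TP(n)}_\ell$ is the convex hull of the states $T_\ell\cdots T_1\v p$ with $T_t\in TP(n)$, and $\v p^{TP(n)}=\bigcup_\ell \v p^{TP(n)}_\ell$. The number $L_n(d)$ is the smallest $\ell$ such that $\v p^{TP(n)}_\ell=\v p^{TP(n)}$ for all $\v g$ and $\v p$ of dimension $d$.
\end{defn}

We always take $2\le n\le d$. The identity belongs to $TP(n)$, so the sets grow with $\ell$. By linearity, mixing at intermediate stages adds no further states.

The next lemma is due to Perry \emph{et al.} We recall its proof, because we need the number of steps.

\begin{lem}[\cite{Perry18}]\label{lem:same}
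If $\v q=T\v p$ for a Thermal Process $T$, and the two states have a common $\beta$-order, then $\v q$ is obtained from $\v p$ by at most $d-1$ processes from $TP(2)$.
\end{lem}

\begin{proof}
Label the levels along the common order. Thermomajorization \cite{Horodecki13} gives $\sum_{i\le k}(p_i-q_i)\ge0$ for all $k$. If $\v p\ne\v q$, take the first $b$ with $p_b<q_b$ and any $a<b$ with $p_a>q_a$, and transfer $\min(p_a-q_a,q_b-p_b)$ from $a$ to $b$. The new state satisfies $p'_a/g_a\ge q_a/g_a\ge q_b/g_b\ge p'_b/g_b$. The transfer is therefore a mixture of the identity and the full thermalization of these two levels. The partial sums stay non-negative, so we can repeat the step. Each step removes a mismatch with $\v q$, and the last one removes two.
\end{proof}

\subsection{Transportation matrices}

For a Thermal Process $T$, the matrix $P=T\,\mathrm{diag}[\v g]$ is a transportation matrix: it is non-negative, and its row and column sums are given by $\v g$. If $T$ is extremal, the positive entries of $P$ form a forest on the bipartite graph of rows and columns \cite{Klee68}. Remove the edge $(i,j)$ from this forest, and let $I$ and $J$ be the rows and columns in the component of row $i$. Then
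\begin{equation}\label{eq:forest}
P_{ij}=\sum_{a\in I}g_a-\sum_{b\in J}g_b .
\end{equation}

We use the following form of biplanar extremal TPs, which are also known as $\beta$-permutations \cite{Mazurek19,Alhambra19,vomEnde24}.

\begin{defn}[Biplanar extremal Thermal Process]
For an order $\sigma$, divide $[0,\sum_i g_i]$ into intervals $I^\sigma_i$ of lengths $g_i$, placed in the order $\sigma$. The process $T^{\sigma\to\tau}$ is given by the transportation matrix $P_{ij}=|I^\tau_i\cap I^\sigma_j|$.
\end{defn}

\begin{lem}[\cite{Mazurek19,Lostaglio18,Alhambra19}]\label{lem:greedy}
Let $\sigma$ be a $\beta$-order of $\v p$. Then $T^{\sigma\to\tau}\v p$ is tightly thermomajorized by $\v p$. If a real vector $\v y$ is non-increasing along $\tau$, then $\v y\cdot T\v p\le\v y\cdot T^{\sigma\to\tau}\v p$ for every Thermal Process $T$.
\end{lem}

The inequality follows from the first statement by summation by parts, since $T^{\sigma\to\tau}\v p$ has the largest allowed occupation of every initial part of $\tau$. Normalization plays no role here, so the lemma also applies to any subset of levels.

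\section{Geometry of the set of states achievable by TP(n)}

\begin{thm}[Extremal points of states achievable by processes on $n$ levels]\label{thm:vertices}
Write $d=n_1+\dots+n_r$ with $1\le n_a\le n$, and let $k$ be the number of parts with $n_a\ge2$. The set $\v p^{TP(n)}$ is a polytope. Each of its vertices equals $T_\ell\cdots T_1\v p$, where
\begin{equation}\label{eq:upper}
\ell\le (k+1)\frac{d!}{n_1!\cdots n_r!}-1 ,
\end{equation}
and every $T_t$ is a biplanar extremal TP on at most $n$ levels. On these levels, the output of $T_t$ is tightly thermomajorized by its input.
\end{thm}

\begin{proof}
\underline{Polytope}. This part adapts the argument of \cite{Lostaglio18}. Take a shortest sequence from $TP(n)$ leading from $\v p$ to a given state, and choose a $\beta$-order for each state along it. By Lemma \ref{lem:same}, two states with the same order are at most $d-1$ steps apart. The sequence thus has fewer than $d\cdot d!$ steps. Decomposing each step into extremal processes on the same levels, we see that $\v p^{TP(n)}$ is the convex hull of finitely many points.

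\underline{Common orders}. Let $\v q$ be a vertex, and choose $\v y$ such that $\v q$ is the only maximizer of the scalar product with $\v y$ over $\v p^{TP(n)}$. A vertex is reached without mixing, so we can take a shortest sequence with $\v q=T_\ell\cdots T_1\v p$. As in the maximum principle of optimal control, we propagate the state forwards and the vector $\v y$ backwards:
\begin{equation*}
\v p^{t}=T_t\cdots T_1\v p,\qquad \v y^{t}=(T_\ell\cdots T_{t+1})^{\mathsf T}\v y .
\end{equation*}
Then $\v y^t\cdot\v p^t=\v y\cdot\v q$ for all $t$. Inserting the full thermalization of levels $i,j$ after step $t$ changes this value by
\begin{equation*}
-\frac{g_ig_j}{g_i+g_j}\Big(\frac{p^t_i}{g_i}-\frac{p^t_j}{g_j}\Big)(y^t_i-y^t_j),
\end{equation*}
which cannot be positive. Hence there is a $\beta$-order $\sigma_t$ of $\v p^t$ along which $\v y^t$ is non-increasing.

\underline{Length}. Cut every order into consecutive blocks of sizes $n_1,\dots,n_r$. Call two orders equivalent if their corresponding blocks contain the same levels. There are $d!/(n_1!\cdots n_r!)$ classes.

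Suppose that $\sigma_s$ and $\sigma_t$ are equivalent, with $s<t$. Then $T^{\sigma_s\to\sigma_t}$ is block diagonal, so it is a product of $k$ processes from $TP(n)$. By Lemma \ref{lem:greedy}, using it in place of $T_t\cdots T_{s+1}$ does not decrease the final scalar product with $\v y$. The new sequence therefore also ends in $\v q$, and minimality gives $t-s\le k$. Each class thus appears at most $k+1$ times among $\sigma_0,\dots,\sigma_\ell$, which proves (\ref{eq:upper}).

\underline{Biplanarity}. For $t=1,\dots,\ell$ in turn, replace $T_t$ by the process $T^{\mu\to\nu}$ on the same levels. Here $\mu$ is a $\beta$-order of the current input on these levels, and $\nu$ sorts the corresponding entries of $\v y^t$ non-increasingly. The vector $\v y^t$ depends only on steps that have not yet been replaced. By Lemma \ref{lem:greedy}, the final state remains $\v q$, and each new step is tight.
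\end{proof}

\begin{rmk}
For $n=d$, a single part gives $\ell\le1$, which is the sufficiency of biplanar extremal TPs shown in \cite{Mazurek19}. The parts $(d-1,1)$ give $L_{d-1}(d)\le 2d-1$. Taking $\lfloor d/2\rfloor$ parts of size $2$ gives the upper bound in (\ref{eq:two}).
\end{rmk}

\section{Length of sequences of TPs}

\subsection{High temperature limit}

Fix the energies and fix numbers $X_1>\dots>X_d>0$, regarded as positions of \emph{sites} $1,\dots,d$ on a line. An order $\sigma$ places the level $\sigma(k)$ at the site $k$.

\begin{defn}[Moves and their cost]
A move selects a set $K=\{k_1<\dots<k_s\}$ of $s\le n$ sites and permutes the levels placed there, changing $\sigma$ into $\sigma'$. Its flow through the gap between sites $k$ and $k+1$ is $F_k=\sum_{a\le k}(E_{\sigma'(a)}-E_{\sigma(a)})$. Its cost is
\begin{equation}\label{eq:cost}
\sum_{a=1}^{s-1}|F_{k_a}|\,(X_{k_a}-X_{k_{a+1}})^2 .
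\end{equation}
A path is a sequence of moves, and its cost is the sum of their costs.
\end{defn}

For example, when $n=2$, interchanging levels $i,j$ placed at sites $k,l$ costs $|E_i-E_j|(X_k-X_l)^2$.

Fix two orders $\sigma$ and $\tau$. Let $C_\ell$ be the lowest cost of a path from $\sigma$ to $\tau$ with at most $\ell$ moves, with $C_\ell=\infty$ if there is none. Define vectors $\v x,\v y$ and a state $\v p$ by
\begin{equation}\label{eq:state}
x_{\sigma(k)}=y_{\tau(k)}=X_k,\qquad p_i=g_ix_i/\mathcal N,
\end{equation}
where $\mathcal N=\sum_ig_ix_i$. For a Thermal Process $T$, put
\begin{align}
\Delta(T)&=\sum_{i,j}T_{ij}g_j(y_i-x_j)^2\nonumber\\
&=\sum_i g_i(x_i^2+y_i^2)-2\mathcal N\,\v y\cdot T\v p .\label{eq:Delta}
\end{align}
Let $\Delta_\ell$ be the minimum of $\Delta(T)$ over products of $\ell$ processes from $TP(n)$. By (\ref{eq:Delta}), finding it is the same as maximizing $\v y\cdot\v q$ over $\v q\in\v p^{TP(n)}_\ell$.

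\begin{lem}[Sequences of TPs as paths]\label{lem:limit}
For every fixed $\ell$, $\lim_{\beta\to0^+}\Delta_\ell/\beta=C_\ell$.
\end{lem}

\begin{proof}
The constants in the error terms below depend only on $\ell$, the energies and the positions.

\underline{Lower bound}. Since $\Delta(T_\ell\cdots T_1)$ is affine in each factor, we may take every $T_t$ extremal on its set of levels. We have $g_i=1+O(\beta)$, so by (\ref{eq:forest}) each entry of the transportation matrix $P_t$ is within $O(\beta)$ of an integer. The entries are non-negative, and the rows and columns sum to $1+O(\beta)$. For small $\beta$, the matrix $P_t$ is therefore within $O(\beta)$ of the matrix of a permutation $\pi_t$ of the levels on which $T_t$ acts.

Put $\sigma_0=\sigma$ and $\sigma_t=\pi_t\circ\sigma_{t-1}$, and let $K_t$ be the set of sites of these levels. This defines a path. In terms of sites, the matrix $P_t$ becomes
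\begin{equation*}
Q_t(l,k)=(P_t)_{\sigma_t(l),\,\sigma_{t-1}(k)}=\delta_{lk}+O(\beta).
\end{equation*}
If $\sigma_\ell\ne\tau$, then $\Delta$ is bounded away from zero for small $\beta$, because the positions are distinct. If $\sigma_\ell=\tau$, expanding the product gives
\begin{equation}\label{eq:expand}
\Delta=\sum_{t}\sum_{k,l\in K_t}Q_t(l,k)(X_k-X_l)^2+O(\beta^2),
\end{equation}
since terms with two off-diagonal factors are $O(\beta^2)$.

Fix $t$ and write $K_t=\{k_1<\dots<k_s\}$. First, $(X_k-X_l)^2$ is at least the sum of $(X_{k_a}-X_{k_{a+1}})^2$ over the intervals between $k$ and $l$. Second, the entries $Q_t(l,k)$ with exactly one of $k,l$ not larger than $k_a$ sum to at least
\begin{equation*}
\Big|\sum_{b\le k_a}\big(g_{\sigma_t(b)}-g_{\sigma_{t-1}(b)}\big)\Big|=\beta|F_{k_a}|+O(\beta^2),
\end{equation*}
as follows from the row and column sums. These two inequalities show that (\ref{eq:expand}) is at least $\beta C_\ell+O(\beta^2)$.

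\underline{Upper bound}. Given a path from $\sigma$ to $\tau$, let $T_t$ be the biplanar extremal TP on the levels in $K_t$, from their order before move $t$ to their order after it. All intervals in its definition have length $1+O(\beta)$. For small $\beta$, the matrix $Q_t$ thus connects only consecutive sites of $K_t$, and each such pair in at most one direction. Both inequalities above become equalities, so $\Delta$ equals $\beta$ times the cost of the path, up to $O(\beta^2)$.
\end{proof}

It remains to find energies, positions and orders for which all cheapest paths are long.

\subsection{Construction of the system}

The idea is as follows. A level that travels along the line must be temporarily replaced, at the sites it leaves, by spare levels. We arrange the sites in nested layers, each much cheaper than the previous one and each supplied with two spares. Which of the two is better depends on the travelling levels. Whenever the choice changes, the spares themselves must travel through all deeper layers, and this makes the choices there change more often.

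\underline{Sites}. Fix $m\ge1$ and $d\ge(2m+1)(n-1)+1$. We distinguish $2m+2$ sites, called \emph{stations}, which appear on the line in the order
\begin{equation*}
A_0,\;B_1,\;A_2,\;B_3,\;\dots,\;O,\;\dots,\;A_3,\;B_2,\;A_1,
\end{equation*}
with $O=A_{m+1}=B_{m+1}$. Neighbouring stations are joined by \emph{links}
\begin{align*}
a_j&=A_jB_{j+1}\quad(0\le j\le m),\\
b_j&=B_jA_{j+1}\quad(1\le j\le m).
\end{align*}
Each link has $n-2$ interior sites, which divide it into $n-1$ equal gaps. The gaps have length $\eta^{2j}$ in $a_j$ and $\eta^{2j+1}$ in $b_j$, where $\eta>0$ will be small. Any remaining sites are put beyond $A_0$, at unit spacing. We shift the line so that all positions are positive.

\underline{Levels}. We identify a level with its energy. The stations hold the \emph{mobile} levels, which come in pairs numbered by $j=0,\dots,m$:
\begin{gather*}
\alpha_0=1,\qquad\gamma_0=0,\\
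\alpha_j=(-10)^j,\qquad\gamma_j=-1.05\,\alpha_j\qquad(j\ge1).
\end{gather*}
We write $\bar z$ for the other member of the pair of $z$. All other sites hold \emph{frozen} levels with energies $M,2M,4M,\dots$, where $M$ will be large. For $n=2$ and $d=2m+2$ there are no frozen levels.

\underline{Orders}. The order $\sigma$ has $\alpha_0$ at $A_0$ and $\gamma_0$ at $A_1$. For $1\le j\le m$, it has the negative member of pair $j$ at $B_j$ and the positive member at $A_{j+1}$. The order $\tau$ is obtained from $\sigma$ by interchanging $\alpha_0$ and $\gamma_0$.

\underline{Lists of trips}. A \emph{trip} is an ordered pair $(u,v)$ of mobile levels. We define lists of trips $W_j$, in which $(u,v)$ will mean that $u$ travels from $A_j$ to $B_j$ and then $v$ travels back. The list $W_1$ consists of the single trip $(\gamma_0,\alpha_0)$. The \emph{spare} of a trip $(u,v)$ in $W_j$ is the member $z$ of the pairs $j,\dots,m$ that minimizes $|u-z|+|z-v|$. To obtain $W_{j+1}$, split $W_j$ into maximal runs of trips with the same spare $z$, and rewrite each run as
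\begin{multline}\label{eq:rewrite}
(u_a,v_a)\cdots(u_b,v_b)\\
\mapsto(z,u_a)(v_a,u_{a+1})\cdots(v_{b-1},u_b)(v_b,z).
\end{multline}
Let $N_j$ be the number of trips in $W_j$.

\begin{lem}[Growth of the lists]\label{lem:lists}
For $1\le j\le m$, the list $W_j$ contains only levels from the pairs $0,\dots,j-1$. Each of its trips has a unique spare, which belongs to pair $j$. The spares of the first and the last trip are positive. Moreover, $1+4\sum_{j=1}^mN_j>\varphi^{m+1}$.
\end{lem}

\begin{proof}
We show by induction that the spare of a trip in $W_j$ is $\gamma_j$ if the trip contains $\alpha_{j-1}$, and $\alpha_j$ otherwise. By the inductive hypothesis and (\ref{eq:rewrite}), the entries $u,v$ belong to the pairs $0,\dots,j-1$. They lie strictly between $\alpha_j$ and $\gamma_j$, while the pairs $j+1,\dots,m$ lie outside this interval. The spare therefore belongs to pair $j$.

The positive member is strictly better than the negative one exactly when $u+v>\alpha_j+\gamma_j=\alpha_{j-1}/2$. Since $\gamma_j$ has the sign of $\alpha_{j-1}$, the spare is $\gamma_j$ if $(u+v)/\alpha_{j-1}>1/2$, and it is $\alpha_j$ if this ratio is below $1/2$. For $j=1$ the ratio equals $1$. For $j\ge2$, a trip has at most one entry from pair $j-1$, and any other entry has modulus at most $0.105|\alpha_{j-1}|$. The ratio is then at least $0.895$ if the trip contains $\alpha_{j-1}$, and at most $0.21$ otherwise. This completes the induction.

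Encode $W_j$ by a binary word $w_j$, writing $0$ for the spare $\alpha_j$ and $1$ for $\gamma_j$. The rule (\ref{eq:rewrite}) acts on maximal runs as
\begin{equation}\label{eq:subst}
0^k\mapsto1\,0^{k-1}\,1,\qquad 1^k\mapsto0^{k+1}.
\end{equation}
The first words are $1$, $00$, $101$, $001100$, $101000101$. The word $w_j$ begins and ends with $1$ for odd $j$, and with $0$ for even $j$. In both cases the corresponding spare is positive.

Let $R_j$ be the number of runs in $w_j$, and $c_j$ the number of its runs of zeros of length at least $2$. Images of neighbouring runs under (\ref{eq:subst}) never merge, so
\begin{equation*}
N_{j+1}=N_j+R_j,\qquad R_{j+1}=R_j+2c_j .
\end{equation*}
The word $w_{j-1}$ has at least $(R_{j-1}-1)/2$ runs of ones, and each of them produces a run counted by $c_j$. Hence
\begin{equation*}
R_{j+1}-1\ge(R_j-1)+(R_{j-1}-1).
\end{equation*}
Let $f_0=0,f_1=1,\dots$ be the Fibonacci numbers. From $R_2=1$, $R_3=3$ and $N_2=2$ we get $R_j-1\ge2f_{j-2}$ and $N_j\ge2f_{j-1}$ for $j\ge2$. For $m\ge2$ this gives $4N_m\ge8f_{m-1}\ge8\varphi^{m-3}>\varphi^{m+1}$. For $m=1$ we have $1+4N_1=5>\varphi^2$.
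\end{proof}

\subsection{Cheapest paths}

We discard moves that change nothing. Call a path from $\sigma$ to $\tau$ \emph{admissible} if it never displaces a frozen level. Its sets $K$ may still contain sites of frozen levels. If $\delta_e$ denotes the length of the gap $e$, the cost (\ref{eq:cost}) equals
\begin{equation}\label{eq:poly}
\sum_e|F_e|\delta_e^2+2\sum_{\{e,e'\}}|F_e|\delta_e\delta_{e'},
\end{equation}
where the second sum runs over pairs of distinct gaps not separated by a site of $K$. In an admissible path, all gaps of one link have the same flow. The cost of such a path is a polynomial in $\eta$ whose coefficients are non-negative and independent of $M$.

We call an admissible path \emph{optimal} if its list of coefficients, read from the lowest degree, is lexicographically minimal. Optimal paths exist, because removing a loop increases no coefficient and there are finitely many paths without loops.

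An \emph{exchange} on a link is the move whose set $K$ consists of the $n$ sites of this link, and which interchanges the levels $u,v$ at its two stations. It costs $(n-1)|u-v|\delta^2$, where $\delta$ is the length of the gaps of the link. Exchanges generate all permutations of the levels at any set of consecutive stations.

\begin{lem}[Optimal paths follow the lists]\label{lem:forced}
Every optimal path contains one exchange on $a_0$ and, for each $1\le j\le m$, at least $2N_j$ exchanges on each of $a_j$ and $b_j$.
\end{lem}

\begin{proof}
Fix an optimal path $\Gamma$. For $j\ge1$, \emph{region} $j$ is the set of stations from $A_j$ to $B_j$, and its \emph{residents} are the members of the pairs $j,\dots,m$. The region has one station more than it has residents. A \emph{call} at $B_j$ is an exchange on $a_{j-1}$. A call at $A_j$ is an exchange on $b_{j-1}$ (for $j\ge2$), or the beginning or the end of $\Gamma$. We group consecutive calls at the same station into maximal \emph{blocks}. We prove the following statement $(S_j)$ by induction.
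\begin{itemize}
\item Every move of $\Gamma$ either changes only stations of region $j$ (an \emph{inner} move), or is an exchange on a link not contained in this region.
\item Region $j$ always holds all its residents and one other level, the \emph{guest}. Thus the guest changes only at calls, and at each call it is at the called station.
\item If $W_j=(u_1,v_1)\cdots(u_r,v_r)$, there are $r$ blocks at $B_j$. The guest is $u_i$ just before the $i$-th of them and $v_i$ just after it.
\end{itemize}

\underline{First step}. We can reach $\tau$ by one exchange of $\alpha_0$ and $\gamma_0$ on $a_0$, together with exchanges inside region $1$. This costs $(n-1)+O(\eta^4)$. By (\ref{eq:poly}), the constant term in the cost of $\Gamma$ is at least $n-1$ times the total variation of the energy held at $A_0$. This energy goes from $1$ to $0$, and no level lies strictly between these values. Hence $A_0$ changes exactly once.

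The set $K$ of that move contains all interior sites of $a_0$, as otherwise the second sum in (\ref{eq:poly}) would add to the constant term. So $K$ consists of these sites, $A_0$, and one more station. If that station were not $B_1$, a gap of $a_0$ and a gap of $b_1$ would contribute a term of degree $3$. The move is therefore an exchange on $a_0$, and $(S_1)$ holds.

\underline{A competing path}. Assume $(S_j)$ for some $j\le m$, and let $z_i$ be the spare of $(u_i,v_i)$. Write $A_j\!:u\to z$ for the replacement of $u$ by $z$ at $A_j$. Consider the following schedule for $i=1,\dots,r$:
\begin{equation}\label{eq:schedule}
\begin{aligned}
&A_j\!:u_i\to z_i,\qquad B_j\!:\bar z_i\to u_i,\\
&\text{the $i$-th block of calls at }B_j,\\
&B_j\!:v_i\to\bar z_i,\qquad A_j\!:z_i\to v_i,\\
&B_j\!:\bar z_i\to\bar z_{i+1}\quad\text{if $i<r$ and $z_{i+1}\ne z_i$}.
\end{aligned}
\end{equation}
The blocks at $A_j$ come before, between and after these $r$ rounds. By Lemma \ref{lem:lists}, $\bar z_1=\bar z_r$ is the level that $\sigma$ and $\tau$ place at $B_j$.

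At each replacement the incoming level is in region $j+1$; for the last line, note that $\bar z_{i+1}=z_i$. We can bring this level to the appropriate end of region $j+1$ by exchanges inside it, and then perform an exchange on $a_j$ or $b_j$. At the end we rearrange region $j+1$ according to $\tau$. Replacing the inner moves of $\Gamma$ in this way leaves all its other moves, and their costs, unchanged. The new inner moves cost
\begin{equation}\label{eq:compet}
(n-1)\big(V_A\,\eta^{4j}+V_B\,\eta^{4j+2}\big)+O(\eta^{4j+4}),
\end{equation}
where
\begin{align*}
V_A&=\sum_i\big(|u_i-z_i|+|z_i-v_i|\big),\\
V_B&=\sum_i\big(|u_i-\bar z_i|+|\bar z_i-v_i|\big)+\sum_{i<r}|\bar z_i-\bar z_{i+1}| .
\end{align*}
The cost of the inner moves of $\Gamma$ has no terms of degree below $4j$. We compare its next four coefficients with (\ref{eq:compet}). By the \emph{variation} at a station we now mean the sum of absolute changes of its energy over inner moves. In an inner move, the absolute flows through $a_j$ and $b_j$ equal the absolute changes at $A_j$ and $B_j$, respectively.

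\underline{Degree $4j$}. This coefficient is at least $n-1$ times the variation at $A_j$. Consider the period between the two blocks at $A_j$ that surround the $i$-th block at $B_j$. The station $A_j$ holds $u_i$ at its start and $v_i$ at its end. At the first and the last call of the block the guest is at $B_j$, so $A_j$ holds some residents $z'$ and $z''$. The variation in this period is at least
\begin{equation*}
|u_i-z'|+|z'-z''|+|z''-v_i|\ge|u_i-z_i|+|z_i-v_i| .
\end{equation*}
The spare is unique, so equality requires $z'=z''=z_i$.

Optimality forces equality for every $i$ and no further variation. In particular, $A_j$ passes monotonically from $u_i$ to $z_i$ before the block, and from $z_i$ to $v_i$ after it. During each passage only the current guest and the residents are available, and none of them lies strictly between the two end values. Each passage is thus a single move, and $A_j$ changes exactly as in (\ref{eq:schedule}).

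Equality also requires that the set $K$ of each of these $2r$ moves contain all interior sites of $a_j$. Besides them and $A_j$, it then contains just one station, which we call the \emph{partner}. The move interchanges the levels at $A_j$ and at the partner.

\underline{Degree $4j+1$}. This coefficient vanishes in (\ref{eq:compet}), so it vanishes for $\Gamma$. If the partner were $B_j$, a gap of $a_j$ and a gap of $b_j$ would contribute to it. So the partner is never $B_j$. The two moves at $A_j$ in round $i$ interchange the guest with $z_i$. At both of them, $B_j$ therefore holds a resident different from $z_i$.

\underline{Degree $4j+2$}. This coefficient is at least $n-1$ times the variation at $B_j$. The variation is at least $|\bar z_1-u_1|$ before the first block at $B_j$, and at least $|v_r-\bar z_r|$ after the last one. Between blocks $i$ and $i+1$, the station $B_j$ holds in turn: the level $v_i$; a resident $c\ne z_i$, at the move $A_j\!:z_i\to v_i$; a resident $c'\ne z_{i+1}$, at the move $A_j\!:u_{i+1}\to z_{i+1}$; and the level $u_{i+1}$. The variation there is at least
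\begin{equation*}
|v_i-c|+|c-c'|+|c'-u_{i+1}| .
\end{equation*}
Guests have modulus at most $0.105\cdot10^j$. The above expression is thus smaller than $5\cdot10^j$ if both $c$ and $c'$ belong to pair $j$, and larger than $19\cdot10^j$ otherwise. Its unique minimum is at $c=\bar z_i$, $c'=\bar z_{i+1}$. So the total variation is at least $V_B$, and optimality forces equality.

As before, each monotone passage between a guest and a member of pair $j$ is a single move. The passage from $\bar z_i$ to $\bar z_{i+1}\neq\bar z_i$ is also a single move: no resident lies between these levels, and the guest stays at $A_j$ during this time. The move $B_j\!:\bar z_1\to u_1$ can only follow $A_j\!:u_1\to z_1$, and the move $B_j\!:v_r\to\bar z_r$ must precede $A_j\!:z_r\to v_r$. Hence the inner moves change $A_j$ and $B_j$ exactly as in (\ref{eq:schedule}), and in that order. Equality also requires that the set $K$ of each move changing $B_j$ consist of $B_j$, the interior sites of $b_j$, and one partner station. This partner is not $A_j$, by the previous step.

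\underline{Degree $4j+3$}. This coefficient must vanish as well. For $j=m$, the only possible partner is $O$. Let $j<m$. If a partner of $A_j$ were not $B_{j+1}$, a gap of $a_j$ and a gap of $b_{j+1}$ would contribute a term of degree $2j+(2j+3)$. If a partner of $B_j$ were not $A_{j+1}$, a gap of $b_j$ and a gap of $a_{j+1}$ would contribute a term of degree $(2j+1)+(2j+2)$. Therefore all replacements in (\ref{eq:schedule}) are exchanges. There are $2N_j$ of them on $a_j$ and at least $2N_j$ on $b_j$.

\underline{Next region}. All other inner moves change only region $j+1$, and the exchanges in (\ref{eq:schedule}) involve none of its residents. This gives the first two parts of $(S_{j+1})$.

Replacements at $A_j$ are calls at $B_{j+1}$, and replacements at $B_j$ are calls at $A_{j+1}$. From (\ref{eq:schedule}) we read off the guest of region $j+1$ before and after each block at $B_{j+1}$. The first block gives $(z_1,u_1)$ and the last gives $(v_r,z_r)$. If $z_{i+1}=z_i$, the moves $A_j\!:z_i\to v_i$ and $A_j\!:u_{i+1}\to z_{i+1}$ form one block, which gives $(v_i,u_{i+1})$. Otherwise the last line of (\ref{eq:schedule}) separates them, and they give $(v_i,z_i)(z_{i+1},u_{i+1})$. This is the rule (\ref{eq:rewrite}), so $(S_{j+1})$ holds.
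\end{proof}

We can now state and prove the main result.

\begin{thm}[Exponentially long sequences are required]\label{thm:main}
Let $n\ge2$, $d\ge3n-2$ and $m=\lfloor(d-n)/(2n-2)\rfloor$. There is a non-degenerate Hamiltonian on $d$ levels with the following property. For every sufficiently small $\beta>0$, there are a state $\v p$ with all slopes different and a vertex $\v q$ of $\v p^{TP(n)}$ such that $\v q\notin\v p^{TP(n)}_\ell$ for all $\ell\le\varphi^{m+1}$. In particular, (\ref{eq:main}) holds.
\end{thm}

\begin{proof}
We have $m\ge1$ and $d\ge(2m+1)(n-1)+1$, so the construction applies. We choose $\eta$, $M$ and $\beta$ in this order.

Take $\eta<1$ so small that the costs of the finitely many admissible paths without loops are ordered as their lists of coefficients are. Let $C$ be the lowest of these costs.

A move that displaces a frozen level changes the set of frozen levels on one side of some gap. Different sets of frozen levels have total energies differing by at least $M$. Such a move therefore costs at least $\eta^{4m+2}\big(M-\sum_j(|\alpha_j|+|\gamma_j|)\big)$. Take $M$ so large that this exceeds $C$. All energies are then distinct.

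Now $C$ is the lowest cost of any path from $\sigma$ to $\tau$, and every path of cost $C$ is admissible. Such a path has no loops, since for distinct energies every non-trivial move has a positive cost. It is therefore optimal, and by Lemmas \ref{lem:lists} and \ref{lem:forced} it has more than $\varphi^{m+1}$ moves. Hence $C_\ell>C=C_{\ell'}$ for $\ell=\lfloor\varphi^{m+1}\rfloor$ and some finite $\ell'$.

By Lemma \ref{lem:limit}, $\Delta_\ell>\Delta_{\ell'}$ for all sufficiently small $\beta>0$. Take $\v p$ and $\v y$ from (\ref{eq:state}). By (\ref{eq:Delta}), the maximal scalar product with $\v y$ is strictly smaller over $\v p^{TP(n)}_\ell$ than over $\v p^{TP(n)}$. Any vertex $\v q$ attaining the latter maximum has the required property.
\end{proof}

\begin{rmk}
The lower bound holds on an open set of pairs $(\v g,\v p)$, and it also holds when mixing is forbidden.
\end{rmk}

\begin{proof}
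By the replacement used at the end of the proof of Theorem \ref{thm:vertices}, the maximal scalar product with $\v y$ at a fixed length is attained on one of finitely many products of processes $T^{\mu\to\nu}$. It is thus continuous in $(\v g,\v p)$, and the strict inequality between lengths $\ell$ and $\ell'$ survives small perturbations. The vertex $\v q$ is itself reached without mixing.
\end{proof}

\section{Conclusions}

Biplanar extremal Thermal Processes generate all vertices of the achievable set, whatever the number $n$ of levels that can be addressed at once. The number of processes that have to be composed, however, depends strongly on $n$. It is one for $n=d$ and at most $2d-1$ for $n=d-1$, but at least exponential in $d$ for each fixed $n$. More generally, (\ref{eq:main}) shows that a polynomial length can be sufficient for all transitions only if $n$ is at least of order $d/\log d$. For the length problem posed in \cite{Mazurek19}, this leaves $\log L_2(d)$ between the orders $d$ and $d\log d$.

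We have not closed this logarithmic gap, nor described the edges and facets of $\v p^{TP(n)}$. Our lower bound, like the upper bounds it is compared with, concerns exact achievability. The construction uses widely separated scales, and the advantage of its long sequences is very small. It remains open whether a polynomial length is enough when a fixed error is tolerated, or for special spectra such as the equidistant one.

\end{document}
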